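\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dev}{dev}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Lattice Knots Are Sub-Ballistic]{Lattice Polygons of Fixed Knot Type\\ Are Sub-Ballistic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the size of a ring polymer with frozen topology, modeled by a uniformly chosen $n$-edge self-avoiding polygon in $\Z^3$ of given knot type. For every knot type and every $v>0$, we show that the diameter exceeds $vn$ with only exponentially small probability. In particular the mean square radius of gyration is $o(n^2)$. The estimate is uniform over all knots that can be tied with $n/10^4$ edges. It extends to topologically constrained polygons the theorem of Duminil-Copin and Hammond for self-avoiding walk, whose proof uses unfoldings that do not respect knot type.
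\end{abstract}
\maketitle

\section{Introduction}

A ring polymer cannot change its knot type without breaking. The standard lattice model for such a polymer in a good solvent is therefore the uniform measure on self-avoiding polygons in $\Z^3$ with $n$ edges and a prescribed knot type $K$. (Definitions are in the next section.) The effect of the constraint on the size of the polymer has been discussed at least since des Cloizeaux \cite{dC}. Simulations indicate that the radius of gyration grows like $n^{\nu_K}$, where $\nu_K$ is independent of $K$ and equals the exponent $\nu\approx0.588$ of self-avoiding walk; see \cite{JW}, \cite{OTJW} and the accounts in \cite{MMO}, \cite{JOT}. To our knowledge it has remained open, even for the unknot, whether the typical size is $o(n)$. Our main result is that this is so for every knot type.

For self-avoiding walk the corresponding question was settled by Duminil-Copin and Hammond \cite{DH}: for each $v>0$, an $n$-step walk reaches distance $vn$ with probability at most $e^{-c(v)n}$. Quantitative versions are given in \cite{KP} for the hexagonal lattice and in \cite{APPP} for $\Z^d$. Such estimates do not survive conditioning on knot type. Polygons of a fixed type are exponentially rare among all polygons (\cite{SW}, \cite{Pi}, \cite{SSW}), while $c(v)$ tends to $0$ with $v$.

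The method of \cite{DH} does not carry over directly either. Its first step is to unfold a ballistic walk by reflections until many planes are crossed only once. This gives a renewal structure, to which Kesten's theory of irreducible bridges \cite{Ke} applies. Reflecting part of a polygon can change its knot type, and knot type is not a local function of pieces that are joined along many strands. There is also the difficulty that for nontrivial $K$ the number of polygons of type $K$ is not known to have an exponential growth rate. The conjecture of \cite{OTJW}, that the rate exists and is the same for all $K$, is proved in \cite{BIA} for polygons confined to a narrow tube.

We therefore make no attempt to reduce the number of strands. By the traveling salesman theorem of Jones \cite{Jo} and Okikiolu \cite{Ok}, a polygon whose diameter is comparable to its length consists, at a suitable scale, mostly of thin straight bundles of strands. We bend whole bundles through right angles, by moves that are isotopies. These moves are a many-strand form of the stickbreaking operation of \cite{DH}. They are made at points analogous to the diamond points of \cite{DH} and the cone points of Ornstein--Zernike theory (\cite{Io}, \cite{CI}), and their entropy is counted in the manner of \cite{Ke} and \cite{DH}.

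Bending a bundle brings its ends closer together, and the rest of the polygon may not permit this: the bundles can form a framework in which each holds the others taut. The main new step is to create slack everywhere at once, by contracting the entire polygon slightly while its irregular parts are moved rigidly. A second ingredient removes the need for a growth rate. We show by a direct count that almost all polygons of a given knot type can be shortened in linearly many places.

The argument gives the exponential bound for each $v$, but with a very small constant. It does not show that $\nu_K<1$.

\section{Definitions, Background and the Main Theorem}

A \emph{polygon} is a simple closed curve $\omega\subset\R^3$ made of edges of $\Z^3$. Polygons are counted up to translation, and their length $n$ is always even. For each polygon we fix an $n$-periodic parametrization $\gamma:\Z\to\Z^3$ with unit steps. The \emph{knot type} of $\omega$ is its ambient isotopy class; lattice rotations preserve it. For a set $\cK$ of knot types, $p_n(\cK)$ is the number of polygons of length $n$ with type in $\cK$, and $P_{n,\cK}$ is the uniform measure on them. The unknot is written $0_1$. The \emph{span} of $\omega$ is the length of its projection on the first axis.

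We write $|\cdot|$ for Euclidean norm or cardinality, $B(x,s)$ for a closed ball, and $y_1,y_2,y_3$ for the coordinates of $y$. The letters $C,c$ and the symbol $O(\cdot)$ refer to absolute constants, and $C_v,c_v$ depend only on the parameter $v\in(0,1)$. Unnumbered constants may change from line to line.

\begin{Theorem}\label{T:main}
For every $v>0$ there exist $c(v)>0$ and $n_0(v)$ with the following property. If $n\ge n_0(v)$ is even and $\cK$ is a set of knot types with
\begin{equation}\label{E:hyp}
p_n(\cK)\ge 4.237^{\,n},
\end{equation}
then
\[
P_{n,\cK}\big(\diam(\omega)\ge vn\big)\le e^{-c(v)n}.
\]
For large $n$, condition \eqref{E:hyp} holds whenever some type in $\cK$ is realized by a polygon with at most $n/10^4$ edges. In particular the bound holds for every fixed knot type.
\end{Theorem}

\begin{Corollary}
Fix a knot type $K$. The mean square radius of gyration under $P_{n,K}$ is $o(n^2)$. If polygons are reweighted by $e^{f\cdot\mathrm{span}}$ with $f>0$, and $E_{n,K,f}$ is the resulting expectation, then
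\[
\lim_{f\downarrow0}\ \limsup_{n\to\infty}\ n^{-1}E_{n,K,f}(\mathrm{span})=0 .
\]
\end{Corollary}

The first assertion is immediate. For the second, the reweighted probability that the span exceeds $vn$ is at most $e^{fn/2-c(v)n}$, which tends to $0$ when $f\le c(v)$. Thus the force--extension curve of a knotted ring has no jump at zero force.

The idea of the proof is as follows. A polygon of length $n$ turns only rarely at some bounded scale $s$, say at $\delta n$ places, with $\delta$ as small as we like. If the polygon is ballistic, it also has linearly many points at which a bundle can be bent at bounded cost. We insert $k\approx\delta n/s$ detours of size comparable to $s$. There are about $(ns)^k/k!$ ways to do so. Each detour leaves a visible turn, so there are only about $(\delta ns)^k/k!$ ways to undo it. For small $\delta$, the gain $\delta^{-k}$ exceeds all other costs.

We will use three results from the literature. First, the limit $\mu_0=\lim p_n(0_1)^{1/n}$ exists, every knot type is realized by a polygon, and concatenation gives
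\begin{equation}\label{E:concat}
p_{m+n}(K)\ge\tfrac12\,p_m(K)\,p_n(0_1)
\end{equation}
(\cite{SW}, \cite{SSW}). Second, the number of $m$-edge polygons in $\Z^2$ is $\mu_2^{m+o(m)}$ for even $m$, where $\mu_2$ is the connective constant of $\Z^2$ \cite{Ha}, and $\mu_2\ge2.62$ \cite{CG}.

The third is the theorem of \cite{Jo} and \cite{Ok}. If $\Gamma\subset\R^3$ is connected, then
\[
\sum_{q}\frac{r_\Gamma(3q)^2}{\mathrm{side}(q)}\le C\,\mathcal H^1(\Gamma),
\]
where $q$ runs over dyadic cubes, $3q$ is the concentric cube of three times the side, and $r_\Gamma(3q)$ is the least radius of a cylinder containing $\Gamma\cap3q$. Call a point $x\in\omega$ \emph{$(\eps,s)$-flat} if $\omega\cap B(x,s)$ lies within distance $\eps s$ of some line. For $s$ a power of $2$, let $N(\eps,s)$ be the number of dyadic cubes of side $s$ containing a point of $\omega$ that is not $(\eps,s)$-flat. Since $B(x,s)\subset3q$ for $x\in q$, we obtain
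\begin{equation}\label{E:jones}
\sum_{s}s\,N(\eps,s)\le C\eps^{-2}n .
\end{equation}

\section{Comparison of Different Lengths}

Our surgeries add edges, so we must compare $p_{n+j}(\cK)$ with $p_n(\cK)$. The comparison rests on the fact that there are more unknots than there are polygons which cannot be shortened locally.

\begin{Lemma}\label{L:unknots}
We have $\mu_0\ge4.238$. For large $n$, \eqref{E:hyp} holds if some type in $\cK$ is realized with at most $n/10^4$ edges.
\end{Lemma}

\begin{proof}
Take a polygon in $\Z^2$ with $m$ edges, and integers $h_1,\dots,h_m$ with sum $0$. Insert a vertical run of signed length $h_i$ at its $i$th vertex. The result is a polygon in $\Z^3$ which winds once around the vertical cylinder over a Jordan curve, so it is unknotted. Different data give different polygons.

Give each edge weight $z=1/4.238$. By the local central limit theorem, the polygons built on one planar polygon have total weight at least
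\[
c\,m^{-1/2}\Big(\frac{z(1+z)}{1-z}\Big)^m .
\]
Now $2.62\,z(1+z)/(1-z)=13.72356/13.722644>1$. Hence $\sum_n p_n(0_1)z^n$ diverges, and $\mu_0\ge4.238$. The second assertion follows from \eqref{E:concat}, because $4.238^{0.9999}>4.237$.
\end{proof}

\begin{Lemma}\label{L:length}
There is an absolute constant $A$ such that, if $n$ is large and \eqref{E:hyp} holds, then $p_{n+j}(\cK)\le A^jp_n(\cK)$ for all $j\ge0$.
\end{Lemma}

\begin{proof}
A \emph{hairpin} consists of three consecutive edges of a polygon lying on a unit square. Count step sequences without immediate reversals, giving weight $q$ to each hairpin. After a straight step, one continuation is straight and four are turns. After a turn, one is straight and four are turns, exactly one of which completes a hairpin. The transfer matrix is therefore
\[
\begin{pmatrix}1&4\\1&3+q\end{pmatrix}.
\]
As $q\downarrow0$ its leading eigenvalue $\lambda(q)$ tends to $2+\sqrt5<4.237$. Choose $q>0$ and then $b>0$ with $\lambda(q)q^{-b}<4.237$. For large $m$, at most $4.237^m$ polygons of length $m$ have fewer than $bm$ hairpins.

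Replacing a hairpin by the fourth side of its square shortens a polygon by $2$ and preserves its knot type. The move can be reversed in at most $4m$ ways. Hence
\[
p_m(\cK)\le(4/b)\,p_{m-2}(\cK)+4.237^{\,m}.
\]
By \eqref{E:hyp}, the lemma follows by induction on $j$, with $A^2=4/b+18$.
\end{proof}

\section{Cone Times and Corners}

In this section we find the places at which a ballistic polygon can be bent. Let $\alpha=10^{-3}$.

\begin{Definition}
A time $t$ is an \emph{$(r,R)$-cone time} if there is a vector $V$ with $v/10\le|V|\le1$ such that
\begin{align}
|\gamma(t+i)-\gamma(t)-iV|&\le\alpha|i||V|+r &&\text{for } |i|\le R,\label{E:cone1}\\
\dist\big(y,\gamma(t)+\R V\big)&\le\alpha|y-\gamma(t)|+r &&\text{for } y\in\omega\cap B(\gamma(t),R).\label{E:cone2}
\end{align}
\end{Definition}

The first condition concerns the strand through $\gamma(t)$. The second concerns all nearby strands.

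\begin{Lemma}\label{L:cone}
There is an integer $M=M(v)$ with the following property. Let $\sigma_0,\dots,\sigma_M$ be powers of $2$ with $\sigma_{i+1}\ge M^2\sigma_i$. Let $\omega$ have length $n\ge M\sigma_M$ and span at least $vn$. Then for some $i<M$ there is a set $T\subset[0,n)$ of at least $vn/4$ times which are $(M\sigma_i,\sigma_{i+1}/M)$-cone times, and for which the numbers $\gamma(t)_1$ are distinct.
\end{Lemma}

\begin{proof}
Put $f(t)=\gamma(t+1)-\gamma(t)$ for $0\le t<n$, and $f(t)=0$ otherwise. Let $f_\sigma$ be the average of $f$ over the blocks $[j\sigma,(j+1)\sigma)$. The differences $f_{\sigma_i}-f_{\sigma_{i+1}}$ are orthogonal, and their squared norms sum to at most $n$. Let $\alpha'=\alpha/100$. By \eqref{E:jones} we can choose $i$ so that, with $\sigma=\sigma_i$, $\tau=\sigma_{i+1}$ and $g=f_\sigma-f_\tau$,
\[
\|g\|_2^2+\sum_{\sigma\le s<\tau}sN(\alpha',s)\le Cn/M .
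\]
Since $g$ is supported in $[0,2n)$, we have $\|g\|_1\le Cn/\sqrt M$. Let $\eps=\alpha'v/10$. Discard $t\in[0,n)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\sum_{|j|\le l}|g(t+j)|>\eps l$ for some $l\ge1$;
\item[(b)] $t$ is within $\tau/\sqrt M$ of a multiple of $\tau$, or $t>n-\tau$;
\item[(c)] $|f_\tau(t)|<v/10$;
\item[(d)] $\gamma(t)$ is not $(\alpha',s)$-flat for some power of two $s\in[\sigma,\tau)$.
\end{enumerate}
By the Hardy--Littlewood maximal inequality, (a) and (b) remove at most $C_vn/\sqrt M$ times. If $t$ survives these two tests, $V=f_\tau(t)$, and $t+l$ is in the same $\tau$-block as $t$, then
\begin{equation}\label{E:affine}
|\gamma(t+l)-\gamma(t)-lV|\le\eps|l|+4\sigma .
\end{equation}
In a block where (c) holds, the times surviving (a) and (b) thus give at most $v\tau/5$ values of $\gamma(t)_1$, provided $M$ is large. Case (d) accounts for at most $Cn/M$ values. As $\gamma(t)_1$ takes at least $vn$ values, at least $vn/4$ are attained at times that were not discarded.

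Let $t$ be such a time and $x=\gamma(t)$. Condition \eqref{E:cone1} follows from \eqref{E:affine}. For \eqref{E:cone2}, let $y\in\omega\cap B(x,\tau/M)$, and let $s$ be the least power of $2$ that is at least $\max(|y-x|,5\sigma/\alpha')$. Then $\sigma\le s\le2\tau/M$. The integer $l=\lfloor s/(2|V|)\rfloor$ is at most $\tau/\sqrt M$, so by \eqref{E:affine} the point $z=\gamma(t+l)$ is within $2\alpha's$ of $x+sV/(2|V|)$.

By flatness, $y$ and $z$ are within $2\alpha's$ of a line through $x$. The sine of the angle between this line and $V$ is then at most $8\alpha'$. Therefore
\[
\dist(y,x+\R V)\le10\alpha's\le20\alpha'|y-x|+100\sigma ,
\]
which gives \eqref{E:cone2}.
\end{proof}

The next notion will let us recognize a bend after it has been made.

\begin{Definition}
A time $t\in[0,n)$ is an \emph{$s$-corner} of $\omega$ if
\[
|\gamma(t+s)-2\gamma(t)+\gamma(t-s)|\ge vs/20 .
\]
\end{Definition}

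\begin{Lemma}\label{L:corners}
The number of $s$-corners, summed over all powers of two $s$, is at most $1600n/v^2$.
\end{Lemma}

\begin{proof}
Let $e(s)=s^{-2}\sum_{0\le t<n}|\gamma(t+s)-\gamma(t)|^2$, so that $e(1)=n$. By the parallelogram identity,
\[
s^{-2}\sum_{0\le t<n}|\gamma(t+s)-2\gamma(t)+\gamma(t-s)|^2=4\big(e(s)-e(2s)\big).
\]
Now sum over $s$.
\end{proof}

\section{Surgery on Ropes}

A \emph{frame} is the image of the standard basis under a lattice rotation. In this section coordinates refer to a frame $e_1,e_2,e_3$, and $u=(1,a,b)$ is a vector with $|a|,|b|\le1$. The deviation of $y$ from the line $x+\R u$ is
\[
\dev_x(y)=|y-x-(y_1-x_1)u| .
\]
It is at most $\sqrt3$ times the distance from $y$ to that line.

\begin{Definition}
A \emph{rope} of thickness $L$ is a finite union of disjoint polygonal arcs in a slab $\{l\le y_1\le l+L\}$, meeting the two boundary planes exactly at the endpoints of the arcs. It is a \emph{lattice rope} if it lies in the edges of $\Z^3$ and $l,l+L\in\Z+\frac12$.

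A \emph{deformation with displacement $\Delta$} is a piecewise smooth isotopy through ropes in which the left plane and its endpoints stay fixed, while the right plane and its endpoints undergo a common translation that ends at $\Delta$.
\end{Definition}

Deformations of the parts of a rope in disjoint slabs can be combined, each carrying along everything to its right. Their displacements add.

We use two kinds of deformation. In both, the edges crossing a plane $\{y_1=x_1+\frac12\}$, with $x\in\Z^3$, are replaced by longer paths. These edges start at points $x+(0,p,q)$ with $p^2+q^2\le W^2$, for a given integer $W$. We will specify a path for every such integer pair $(p,q)$, whether or not the rope has an edge there, and call this family of paths a \emph{connector}. Apart from their endpoints, the paths of a connector will be disjoint from one another and from the rest of the new rope.

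The first kind is the \emph{slide}. Let $\Delta\in\Z^3$ with $\Delta_1\ge4W+2$. Translate the part of the rope with $y_1\ge x_1+1$ by $\Delta$. The path for $(p,q)$ runs in direction $e_1$, except for two jogs: it moves by $\Delta_2e_2$ at level $x_1+W+1-p\operatorname{sgn}\Delta_2$, and by $\Delta_3e_3$ at level $x_1+3W+2-q\operatorname{sgn}\Delta_3$. In each jog the leading strands move first, so the paths are disjoint. The slide is a deformation, since we can first stretch in direction $e_1$ and then let the jogs grow linearly from $0$. It adds $|\Delta_1|+|\Delta_2|+|\Delta_3|$ edges for each edge replaced.

The second kind is the \emph{detour}.

\begin{Lemma}\label{L:detour}
Let $W\ge1$ be an integer, and let $x,x'\in\Z^3$ with $d=x_1'-x_1\ge200W$. Let $\rho$ be a lattice rope whose slab contains the levels $[x_1-4d,x_1'+4d]$. Suppose that
\begin{equation}\label{E:ropecone}
\dev_z(y)\le W+|y_1-z_1|/10\qquad\text{for } z\in\{x,x'\},\ y\in\rho\cup\{x,x'\}.
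\end{equation}
Let $Q$ be a rotation through $\pm\pi/2$ about $e_2$ or $e_3$. Then $\rho$ has a deformation into a lattice rope such that:
\begin{enumerate}
\item[(i)] the left part $\{y_1\le x_1\}$ is fixed, the middle part $\{x_1+1\le y_1\le x_1'\}$ is rotated by $Q$ and translated, and the right part $\{y_1\ge x_1'+1\}$ is translated;
\item[(ii)] the parts are joined by two connectors, whose paths have at most $11W$ edges;
\item[(iii)] the displacement is $(Q-I)(x'-x)+O(W)$ and has norm at most $4d$, and the new rope lies within $5d$ of $\rho$.
\end{enumerate}
\end{Lemma}

\begin{proof}
After rotating the frame about $e_1$, we may assume that $Q$ fixes $e_3$ and takes $e_1$ to $e_2$. Let $Q_\phi$ be the rotation through $\phi\in[0,\pi/2]$ about $e_3$, and let $G=4W$. Move the middle and right parts by the maps
\begin{align*}
F_\phi(y)&=x+Ge_1+Q_\phi(Ge_1+y-x),\\
F'_\phi(y)&=F_\phi(x')+GQ_\phi e_1+Ge_1+y-x'
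\end{align*}
respectively.

In the first connector, the path for $(p,q)$ leaves $x+(0,p,q)$ in direction $e_1$. After distance $G-p\tan(\phi/2)$ it turns to direction $Q_\phi e_1$, and it ends at $F_\phi(x+(1,p,q))$. In the second connector, the path leaves $F_\phi(x'+(0,p,q))$ in direction $Q_\phi e_1$. After distance $G+p\tan(\phi/2)$ it turns to direction $e_1$, and it ends at $F'_\phi(x'+(1,p,q))$. The paths of one connector are parallel copies of a two-segment path, and so are disjoint.

At $\phi=0$ we have merely stretched the edges at the two cuts. At $\phi=\pi/2$ everything lies in the lattice, and (i)--(iii) hold. It remains to check that we have a rope for every $\phi$.

Along each connector path, both $y\cdot e_1$ and $y\cdot Q_\phi e_1$ are nondecreasing. The first is strictly increasing on the segment next to the left or right part, and the second on the segment next to the middle part. Hence the path meets the two parts adjacent to it only at its endpoints.

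For the remaining pairs, put $\bar u=(1,a,0)$ and $\lambda(y)=y\cdot(\bar u+Q_\phi\bar u)$. This functional has norm less than $3$, and
\[
\lambda(u)=\lambda(Q_\phi u)\ge1,\qquad\lambda(e_1+Q_\phi e_1)\ge2 .
\]
By \eqref{E:ropecone}, the values of $\lambda$ on the three parts lie respectively in
\[
(-\infty,\lambda(x)+3W],\quad[\lambda(F_\phi x)-3W,\lambda(F_\phi x')+3W],\quad[\lambda(F'_\phi x')-3W,\infty).
\]
Also
\[
\lambda(F_\phi x-x)=\lambda(F'_\phi x'-F_\phi x')\ge8W,\qquad
\lambda(F_\phi x'-F_\phi x)\ge0.7d-3W\ge137W .
\]
So the three parts are disjoint. The connectors lie within $12W$ of $x$ and of $F_\phi x'$ respectively. Thus $\lambda$ also separates each connector from the other connector and from the part not adjacent to it.

Finally, the middle part and the connectors lie within $3d$ of both $x$ and $F'_\phi x'$. Hence the whole configuration stays between its two boundary planes.
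\end{proof}

Combining these moves, we can make a thin straight rope absorb a prescribed displacement. This is cheap if the displacement is close to a compression along the rope.

\begin{Lemma}\label{L:absorb}
There is an absolute constant $C_0$ with the following property. Let $\rho$ be a lattice rope of thickness $L$ and total length $m$, with $\dev_o\le W-1$ on $\rho$ for some $o\in\R^3$ and some integer $W\ge2$. Let $C_0W\le\kappa\le L/C_0$, and let $\Delta\in\Z^3$ satisfy either
\[
\text{\rm(i)}\ \ |\Delta+\kappa u|\le\kappa/40\qquad\text{or}\qquad\text{\rm(ii)}\ \ |\Delta|\le\kappa/2 .
\]
Then four detours and one slide give a deformation with displacement $\Delta$ into a lattice rope on which $\dev_o\le C\kappa$. At most $Cm/L$ edges are replaced. The number of edges added is at most $CmW/L$ in case {\rm(i)}, and at most $Cm$ in case {\rm(ii)}.
\end{Lemma}

\begin{proof}
For the four rotations $Q_1,\dots,Q_4$ allowed in Lemma \ref{L:detour}, the vectors $(Q_j-I)u$ are
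\[
-(1,a,0)\pm(-a,1,0),\qquad-(1,0,b)\pm(-b,0,1).
\]
We claim that whenever $|\xi|\le1/20$,
\begin{equation}\label{E:combo}
-\kappa(u+\xi)=\sum_{j=1}^4\tau_j(Q_j-I)u\qquad\text{for some }\tau_j\in[\kappa/20,\kappa].
\end{equation}
Split $u+\xi$ into $(\frac{1+\xi_1}2,a+\xi_2,0)$ and $(\frac{1+\xi_1}2,0,b+\xi_3)$. Write the first vector as $\beta(1,a,0)+\beta'(-a,1,0)$. For $\xi=0$,
\[
\beta\pm\beta'=\frac{\frac12+a^2\pm\frac a2}{1+a^2}\in[\tfrac15,1],
\]
and a general $\xi$ changes these numbers by at most $1/10$. The corresponding two coefficients in \eqref{E:combo} are $\kappa(\beta\pm\beta')/2$. The second vector is treated in the same way, and the claim follows.

Divide the slab into five slabs of thickness at least $L/6$. In the $j$th, for $j\le4$, make a detour with rotation $Q_j$ and $d=\lfloor\tau_j\rfloor$, using lattice points $x,x'$ with $\dev_o\le1$. There are at least $L/12$ possible levels $x_1$, so we can choose one for which the two cuts cross at most $Cm/L$ edges. The four detours add at most $CmW/L$ edges, and their total displacement is $-\kappa(u+\xi)+O(W)$. In the fifth slab, choose a plane crossed by at most $Cm/L$ edges, and supply the remaining displacement $\Delta'$ by a slide.

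In case (i), choose $\xi$ so that $-\kappa(u+\xi)=\Delta-C'We_1$, where $C'$ is a large absolute constant. Then $\Delta'=C'We_1+O(W)$. In case (ii), take $\xi=0$, so that $\Delta'=\Delta+\kappa u+O(W)$. If $C_0$ is large, then in both cases $|\xi|\le1/20$ and $\Delta_1'\ge4W+2$. The stated bounds follow.
\end{proof}

\section{Coarse Graining and Contraction}

We want to contract a polygon by a factor $1-\eta$ while moving its irregular parts rigidly. The following lemma, a standard use of maximal functions and Lipschitz extension, supplies the displacement field. For a family $\cB$ of closed balls, $2\cB$ denotes the family of concentric balls with doubled radii.

\begin{Lemma}\label{L:collapse}
Let $\cB$ be a finite family of closed balls, with radii at least $r_0$ and total radius $\Sigma$. There is a finite family $\cB'$ covering $\cB$, with radii at least $r_0$ and total radius at most $50\Sigma$, and a $4$-Lipschitz map $\psi:\R^3\to\R^3$ which is constant on each ball of $\cB$ and is the identity outside $\bigcup\cB'$.
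\end{Lemma}

\begin{proof}
Let $D(p,q)$ be the infimum, over paths from $p$ to $q$, of the length of the part outside $\bigcup\cB$. Let
\[
Y=\{p:D(p,q)\ge|p-q|/2\text{ for all }q\}.
\]
If $p\notin Y$, then for some $t>0$ the balls of $\cB$ meeting $B(p,t)$ have total diameter greater than $t/2$. If one of them has radius at least $t$, then $p\in\bigcup2\cB$. Otherwise $t>r_0$, and the balls of $\cB$ centered in $B(p,2t)$ have total radius greater than $t/4$. By the Vitali covering lemma, the points of this second kind are covered by balls of radius at least $r_0$ and total radius at most $40\Sigma$. Let $\cB'$ consist of these balls and those of $2\cB$.

Define $\psi(p)_i=\inf_{q\in Y}\big(q_i+2D(p,q)\big)$. Each coordinate is $2$-Lipschitz for $D$, and equals $p_i$ on $Y$. Since $D(p,q)\le|p-q|$, and $D$ vanishes within each ball of $\cB$, the map has the required properties.
\end{proof}

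Let $\theta$ be the largest power of $1/2$ not exceeding $v/5000$. Let $\eta=\theta/C_1$, where $C_1$ is a sufficiently large absolute constant. Fix $0<\eps\le\eta^2$, an integer $J\ge1$, and a power of two $\Lambda\ge1/\eps$. Let $\omega$ be a polygon of diameter greater than $100\Lambda$.

Choose a maximal set $\cN$ of vertices of $\omega$ at mutual distances at least $\Lambda$; we call these \emph{net points}. Then $|\cN|\le2n/\Lambda$, and every point of $\omega$ is within $\Lambda+1$ of $\cN$. A net point is \emph{flat} if it is $(\eps,64\Lambda)$-flat. Let $\cB_0$ be the family of balls of radius $30\Lambda$ about the net points that are not flat.

\begin{Definition}\label{D:adm}
The scale $\Lambda$ is \emph{admissible} for $\omega$ if $\cB_0$ has total radius at most $200^{-J}vn/300$.
\end{Definition}

This total radius is at most $C\Lambda N(\eps,64\Lambda)$. By \eqref{E:jones}, among any $C_v200^J\eps^{-2}$ powers of two in the allowed range, one is admissible. For the rest of this section we assume that $\Lambda$ is admissible.

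We now enlarge the balls until little of the polygon lies near their boundary. This step is in the spirit of the ball constructions of \cite{Je} and \cite{Sa}. Given $\cB_j$, apply Lemma \ref{L:collapse} to $2\cB_j$, obtaining $\cB_j'$ and $\psi_j$, and set $\cB_{j+1}=2\cB_j'$. The sets $U_j=\bigcup\cB_j$ increase, and the total radius grows by a factor of at most $200$ at each step. Fix $j<J$ such that
\begin{equation}\label{E:annulus}
\mathrm{length}\big(\omega\cap(U_{j+1}\setminus U_j)\big)\le n/J .
\end{equation}
Write $\psi=\psi_j$. It is continuous and takes finitely many values on $U_j$, so it is constant on each ball of $\cB_0$. To each net point $x$ assign the lattice translation
\[
g(x)=-\lfloor\eta\psi(x)\rfloor,
\]
with integer parts taken coordinatewise.

A \emph{link} is a pair $\{x,x'\}$ of flat net points with $|x-x'|\le3\Lambda$, such that no other net point is within $\Lambda/2$ of the segment $[x,x']$. For each link, fix an order and a frame in which
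\[
x'-x=Du,\qquad u=(1,a,b),\quad|a|,|b|\le1,\quad\Lambda/2\le D\le3\Lambda .
\]
By flatness, $\dev_x\le C\eps\Lambda$ on $\omega\cap B(x,64\Lambda)$. The net points near $x$ are therefore ordered along the line, and links join consecutive ones. In particular there are at most $|\cN|$ links.

The \emph{cylinder} of the link is
\[
Z=\{y:\ x_1+\theta\Lambda+\tfrac12\le y_1\le x_1'-\theta\Lambda-\tfrac12,\ \ \dev_x(y)\le\theta\Lambda/10\}.
\]
The polygon does not meet the lateral boundary of $Z$, so $\omega\cap Z$ is a lattice rope, \emph{the rope of the link}. Two distinct cylinders are at distance at least $\theta\Lambda$. Indeed, if they are near each other, then they lie along one line and on opposite sides of a net point.

\begin{Lemma}\label{L:contract}
Suppose the rope of each link $\{x,x'\}$ is deformed, with displacement $g(x')-g(x)$, into a lattice rope $\tilde\rho$ on which $\dev_x<\theta\Lambda/10$. Translate each $\tilde\rho$ by $g(x)$, and translate each point of $\omega$ outside the cylinders by the value of $g$ at a nearest net point. The result is a polygon with the same knot type as $\omega$.
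\end{Lemma}

\begin{proof}
Define $h:\omega\to\R^3$ as follows. Outside the cylinders, $h$ is the value of $g$ at a nearest net point. On the rope of a link, $h$ is the affine function of $y_1$ equal to $g(x)$ on the left face of $Z$ and to $g(x')$ on the right face. Since $|h+\eta\psi|\le C\eta\Lambda$,
\begin{equation}\label{E:coarse}
|h(y)-h(y')|\le C\eta\big(|y-y'|+\Lambda\big).
\end{equation}

We claim that $h$ is $\frac12$-Lipschitz. For $|y-y'|\ge\theta\Lambda/2$ this follows from \eqref{E:coarse}, as $C_1$ is large. Next consider the points of $\omega$ within $\theta\Lambda/2$ of a cylinder $Z$. Those outside $Z$ lie just beyond an end face, close to $x$ or to $x'$, and $h$ equals $g(x)$ or $g(x')$ there. So on this neighborhood $h$ is a function of $y_1$ with slope at most $C\eta$.

Finally, let $|y-y'|<\theta\Lambda/2$ with neither point in a cylinder. Suppose their nearest net points $x,x'$ had $g(x)\ne g(x')$. We have $|x-x'|\le3\Lambda$. Both points are flat, since otherwise they would lie in one ball of $\cB_0$. As $y$ is almost equidistant from them, it lies within $\theta\Lambda$ of their midpoint. A net point between them would be closer to $y$. So $\{x,x'\}$ is a link and $y$ is in its cylinder, a contradiction. Hence $h(y)=h(y')$, and the claim is proved.

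By Kirszbraun's theorem, $h$ extends to a $\frac12$-Lipschitz map of $\R^3$. The maps $y\mapsto y+th(y)$, $0\le t\le1$, form an ambient isotopy. Thus, with $H(y)=y+h(y)$, the curve $H(\omega)$ has the knot type of $\omega$. Outside the ropes, $h$ is locally constant and integer valued.

For each link, let $Z'$ be the cylinder of radius $\theta\Lambda/10$ about $x+g(x)+\R u$, lying between the planes of the two faces of $Z$ translated by $g(x)$ and $g(x')$ respectively. By \eqref{E:coarse}, the cylinders $Z'$ are disjoint, and $H$ takes no point at distance at least $\theta\Lambda/2$ from $Z$ into $Z'$. The remaining points of $\omega\setminus Z$ move with the adjacent face. Hence $H(\omega)\cap Z'=H(\rho)$, where $\rho=\omega\cap Z$. The curve in the statement is obtained by replacing each $H(\rho)$ by $\tilde\rho+g(x)$, so it is a lattice polygon.

It remains to see that this replacement is an isotopy inside $Z'$. Let $\rho_t$ be the given deformation, let $\Delta_t$ be its displacement at time $t$, and let $\{l\le y_1\le l+L\}$ be the original slab. Put
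\[
A_t(y)=y+\frac{y_1-l}{L}\,\Delta_t .
\]
Then $A_1A_t^{-1}\rho_t$ is an isotopy in a fixed slab, with fixed endpoints, from $A_1\rho=H(\rho)-g(x)$ to $\tilde\rho$. Compose it with a radial embedding of this slab into $Z'-g(x)$ which is the identity on a slightly thinner cylinder containing both ropes. This gives the required isotopy.
\end{proof}

Links are of three kinds.
\begin{itemize}
\item A link is \emph{fixed} if $g(x)=g(x')$. Its rope needs no deformation.
\item It is \emph{free} if $x,x'\notin\bigcup\cB_j'$. Then
\begin{equation}\label{E:free}
g(x')-g(x)=-\eta Du+O(1).
\end{equation}
\item Otherwise it is \emph{transitional}. Then $|g(x')-g(x)|\le13\eta\Lambda$.
\end{itemize}
All our balls have radius at least $30\Lambda$. So if the rope of a link meets a ball of $\cB_j$, then $x$ and $x'$ lie in the doubled ball, and the link is fixed. Similarly, the rope of a link that is not free lies in $U_{j+1}$. By \eqref{E:annulus},
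\begin{equation}\label{E:trans}
\text{the transitional ropes have total length at most } n/J .
\end{equation}

\begin{Lemma}\label{L:pivots}
Let $r\le\eps\Lambda$ and $R\ge200\Lambda/v$. Let $T$ be a set of at least $vn/4$ times which are $(r,R)$-cone times and whose points have distinct first coordinates. Then there is $T'\subset T$ with $|T'|\ge vn/5$ such that for $t\in T'$ the following hold.
\begin{enumerate}
\item[(i)] The point $z=\gamma(t)$ lies in the rope $\rho$ of a free link $\{x,x'\}$, and in its frame $x_1+5\theta\Lambda\le z_1\le x_1'-5\theta\Lambda$.
\item[(ii)] The vector $V$ of \eqref{E:cone1} is within angle $2\alpha$ of $u$ or $-u$.
\item[(iii)] $\dev_z(y)\le2r+|y_1-z_1|/10$ for all $y\in\rho$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Discard $t$ if $\gamma(t)\in U_{j+1}$, or if $\gamma(t)$ is within $10\theta\Lambda$ of a net point. Because the first coordinates are distinct, admissibility shows that the first rule removes at most $vn/100$ times. The second removes at most $(20\theta\Lambda+1)|\cN|\le vn/100$.

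For a remaining time, all net points within $30\Lambda$ of $z$ lie outside $\bigcup\cB_j'$, and hence are flat. Near $z$ the polygon is therefore within $C\eps\Lambda$ of a line. By \eqref{E:cone1}, the strand through $z$ follows this line for distance at least $10\Lambda$ in both directions. So there are net points $x,x'$ which are consecutive along the line and on opposite sides of $z$. The strand passes near their midpoint, whence $|x-x'|\le3\Lambda$. They form a free link, and (i) follows.

A point of the strand at distance about $\Lambda$ from $z$ is close to both $z+\R V$ and $z+\R u$, which gives (ii). By (ii) and \eqref{E:cone2}, $\dist(y,z+\R u)\le3\alpha|y-z|+r$ on $\rho$. Since
\[
\dev_z(y)\le\sqrt3\,\dist(y,z+\R u),\qquad|y-z|\le\dev_z(y)+\sqrt3\,|y_1-z_1|,
\]
we obtain (iii).
\end{proof}

\section{Counting the Detours}

We first choose the scales. Let $r$ be a positive integer, and let $\delta=\delta(r)>0$ be a small number depending only on $r$ and $v$, to be specified in the proof of Lemma \ref{L:count}.

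By Lemma \ref{L:corners}, there is $s^*=s^*(r)$ such that every polygon admits a power of two $s$ with
\begin{equation}\label{E:s}
C_vr^3\le s\le s^*,\qquad\omega\text{ has at most }\delta n\text{ $s$-corners}.
\end{equation}
Here $C_v$ is taken large. Put
\[
\ell=\lceil100/v\rceil s,\qquad S=\lceil10^4\ell/\eta\rceil,\qquad k=\lceil\delta n/s\rceil,
\]
\[
\eps=\min(\eta^2,\theta\delta/s^*),\qquad J=\lceil s^*/\delta\rceil .
\]
By the remark after Definition \ref{D:adm}, there is $\Lambda^*=\Lambda^*(r)$ such that every polygon of diameter greater than $100\Lambda^*$ has an admissible scale $\Lambda$ with
\begin{equation}\label{E:Lambda}
\Lambda\le\Lambda^*,\qquad\eps\Lambda\ge100S,\qquad\frac{\log\Lambda}{\theta\Lambda}\le\frac{\delta}{s^*}.
\end{equation}

Now take $M$ from Lemma \ref{L:cone}. Set $\sigma_0=1$, and let $\sigma_{i+1}$ be a power of two exceeding both $M^2\sigma_i$ and $200M\Lambda^*(M\sigma_i)/v$. For large $n$, each polygon of span at least $vn$ then has a triple $(r,s,\Lambda)$, with $r=M\sigma_i$ for some $i<M$, such that \eqref{E:s} and \eqref{E:Lambda} hold, $\Lambda$ is admissible, and Lemma \ref{L:pivots} applies. The possible triples form a finite set depending only on $v$.

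\begin{Lemma}\label{L:count}
Suppose \eqref{E:hyp} holds. Let $\mathcal P$ be the set of polygons of length $n$, type in $\cK$ and span at least $vn$ which have a given triple $(r,s,\Lambda)$. If $n$ is large in terms of $v$, then
\[
|\mathcal P|\le e^{-k}p_n(\cK).
\]
\end{Lemma}

\begin{proof}
For each $\omega\in\mathcal P$, fix the net, the translations $g$, and the set $T'$ of Lemma \ref{L:pivots}.

\emph{Step 1: selections.} A \emph{pair} consists of times $t<t'$ in $T'$ with $2s\le t'-t\le\ell$. Cut $[0,n)$ into at most $2n/\ell$ intervals of length at most $\ell$. By the Cauchy--Schwarz inequality, at least $|T'|^2\ell/(2n)\ge10s|T'|$ elements of $T'\times T'$ have both entries in the same interval. At most $4s|T'|$ have entries differing by less than $2s$. So there are at least $3s|T'|\ge vsn/2$ pairs.

A \emph{selection} is a set of $k$ pairs whose values $\gamma(t)_1$, in the original coordinates, differ from one another by at least $S$. Each chosen pair excludes at most $2S\ell$ pairs, and $2S\ell(k-1)\le C_v\delta sn$. Provided $\delta\le c_v$, the number of selections is therefore at least
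\begin{equation}\label{E:selections}
\frac{(vsn/4)^k}{k!}.
\end{equation}

\emph{Step 2: the new polygon.} Fix a selection. By Lemma \ref{L:pivots}(i), the two points $\gamma(t),\gamma(t')$ of a pair lie in the same free rope. In its frame, \eqref{E:cone1} and Lemma \ref{L:pivots}(iii) show that their levels differ by an amount $d$ with
\[
400r\le vs/25\le d\le\ell .
\]
Apply Lemma \ref{L:detour} at these two points, with $W=2r$ and with the rotation $Q$ about $e_3$ taking $e_1$ to $e_2$. We call this a \emph{small detour}.

Within one rope, the points $\gamma(t)$ of different pairs have levels at least $S/3$ apart, again by Lemma \ref{L:pivots}(iii). So the small detours occupy disjoint slabs. There are at most $10\Lambda/S$ of them in the rope, and their total displacement has norm at most $40\ell\Lambda/S\le\eta D/100$.

The leftmost part of thickness $\theta\Lambda$ of each rope has not been touched. We apply Lemma \ref{L:absorb} to it, with $W=\lceil C\eps\Lambda\rceil$, so as to bring the total displacement of the rope to $g(x')-g(x)$.
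\begin{itemize}
\item For a free link, \eqref{E:free} shows that case (i) applies with $\kappa=\eta D$.
\item For a transitional link, case (ii) applies with $\kappa=26\eta\Lambda$.
\item Fixed links are left alone.
\end{itemize}
The connectors used in these applications will be called \emph{large}. On each new rope $\dev_x\le C\eta\Lambda<\theta\Lambda/10$. Lemma \ref{L:contract} now gives a polygon $\omega'$ with the knot type of $\omega$.

The small detours replace at most $Cr^2k$ edges and add at most $Cr^3k$. By Lemma \ref{L:absorb}, \eqref{E:trans} and \eqref{E:Lambda}, the large connectors replace at most $Cn/(\theta\Lambda)\le Ck$ edges, and add at most
\[
C\eps n/\theta+Cn/J\le Ck .
\]
Thus $\omega'$ has length $n+j$ with $0\le j\le Cr^3k$. For small $\delta$ this length is at most $2n$.

\emph{Step 3: corners.} An arc of $\omega'$ with $2s$ steps that contains no edge of a connector is congruent to an arc of $\omega$. By \eqref{E:s} and the bounds just obtained, the number of $s$-corners of $\omega'$ is at most
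\begin{equation}\label{E:newcorners}
\delta n+Cr^3sk\le Cr^3\delta n .
\end{equation}

On the other hand, for each selected pair the image of $\gamma(t)$ is an $s$-corner of $\omega'$. To see this, note that the arc $\gamma[t-s,t+s]$ is too short to reach any other surgery. By \eqref{E:cone1}, Lemma \ref{L:pivots}(ii) and $t'-t\ge2s$, the point $\gamma(t+i)$ lies in the middle part of the detour for $C_vr\le i\le s$. It lies in an unrotated part for $-s\le i\le-C_vr$. At most $Cr^3$ edges are inserted in between. So the second difference of $\omega'$ at this vertex differs from $s(Q-I)V$ by at most $2\alpha s|V|+C_vr^3$.

Since $|(Q-I)u|^2=2(1+a^2)\ge|u|^2$, we have $|(Q-I)V|\ge0.9|V|$. As $|V|\ge v/10$ and $s\ge C_vr^3$, the second difference has norm at least $vs/20$, as claimed.

\emph{Step 4: reconstruction.} Along with $\omega'$ we keep a record of the surgeries.

For each small detour, record the images of $\gamma(t)$ and $\gamma(t')$, the frame, and which of the two points was on the left. The first image is an $s$-corner, and the second is at most $2\ell$ steps from it along $\omega'$. By \eqref{E:newcorners}, this part of the record takes at most
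\[
\frac{(Cr^3\delta n\ell)^k}{k!}
\]
values for a given $\omega'$.

For each large connector containing a path of $\omega'$, record its kind, its frame, its position and, for a slide, its displacement. Its position is within $\Lambda$ of $\omega'$, so there are at most $Cn\Lambda^6$ possibilities for one connector. There are at most $9|\cN|\le18n/\Lambda$ such connectors. By \eqref{E:Lambda}, this part of the record takes at most $\exp(Cn\Lambda^{-1}\log\Lambda)\le e^{Ck}$ values.

The polygon $\omega'$ and the record determine $\omega$ and the selection. Indeed, the record determines all paths of the recorded connectors. Each connector lies in its cylinder $Z'$, and its paths avoid the rest of the new rope. So the paths that were inserted are exactly those contained in $\omega'$. Replace each of them by a single step, and rotate back the steps of the arcs lying in middle parts of detours. These arcs and their rotations can be read off from the adjacent connector paths. The result is the step sequence of $\omega$, with the selected vertices marked.

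\emph{Step 5: comparison.} By \eqref{E:selections} and Step 4,
\[
|\mathcal P|\,\frac{(vsn/4)^k}{k!}\le e^{Ck}\,\frac{(Cr^3\delta n\ell)^k}{k!}\sum_{0\le j\le Cr^3k}p_{n+j}(\cK).
\]
Using $\ell\le C_vs$ and Lemma \ref{L:length}, we obtain
\[
|\mathcal P|\le\big(C_vA^{Cr^3}\delta\big)^k\,p_n(\cK).
\]
The constants here do not depend on $\delta$. We now specify $\delta(r)$ to be small enough for Steps 1 and 2, and such that $C_vA^{Cr^3}\delta\le1/e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
A polygon of diameter at least $2vn$ has a projection of length at least $vn$ on one of the three axes. Lattice rotations preserve knot type, so
\[
P_{n,\cK}\big(\diam(\omega)\ge2vn\big)\le3P_{n,\cK}\big(\mathrm{span}(\omega)\ge vn\big).
\]
By Lemma \ref{L:count}, for large $n$ the right side is at most
\[
3\sum_{(r,s,\Lambda)}e^{-\delta(r)n/s}.
\]
The sum runs over a finite set depending only on $v$. It is therefore at most $e^{-c_vn}$ for all $n$ beyond a threshold depending only on $v$. Replacing $v$ by $v/2$ gives the stated bound. The assertion about condition \eqref{E:hyp} is Lemma \ref{L:unknots}.
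\end{proof}

\end{document}
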